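\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{A short proof of the price of strategic uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Selfish players compete for one machine that is available until a common deadline, and each player knows only the distribution of the length of his job. Feige and Tennenholtz proved that even if every length is known up to a factor of~2, every incentive compatible scheduler has an instance with $n$ players in which $2^{\Omega(\sqrt{\log n})}$ jobs can finish, yet it completes only $O(1)$ in expectation. We give a simpler proof of this theorem. The original proof passes a contradiction along a chain of modified instances. We use a single random instance with independent and identically distributed players, on which the expected welfare $W$ satisfies $W \le 1 + W/2$. The proof covers randomized and preemptive schedulers, and applies also to Bayes--Nash equilibria.
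\end{abstract}

\section{Introduction}

This paper is about how much welfare is lost when players are both selfish and unsure of their own inputs. The setting is that of Strategic Scheduling with a Common Deadline, due to Feige and Tennenholtz~\cite{FT11}. Each of $n$ players owns one job and wants it done by time $D$. A scheduler with one machine asks the players about their jobs, and tries to complete as many jobs as it can. No money changes hands.

If players know their job lengths exactly, the scheduler can run the jobs in order of reported length, and stop each job when its reported time is used up. Nobody gains by lying, and the outcome is optimal. Now suppose that a player's job probably needs 8 time units, but has a small chance of needing only 4. If jobs of length 8 are rarely served, he will claim that his job has length 4 and hope for the best. To keep him honest, the scheduler must either serve his kind more often, or serve jobs of length 4 less often. The same tension arises between 8 and 16, and so on up to the deadline. The main impossibility theorem of~\cite{FT11} says that its cumulative effect destroys almost all the welfare. That paper calls the loss the {\em price of strategic uncertainty}. Our purpose is to prove the theorem by a direct calculation.

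\subsection{The underlying model}

We use the {\em random length / quantitative private input} model of~\cite{FT11}. Logarithms are in base~2.

{\bf Jobs.} The private input of a player is the true distribution of the length of his job. A {\em collection} specifies the private inputs of all $n$ players. Given the collection, the lengths are independent. A job finishes once its total running time reaches its length, and the payoff of a player is the probability that this happens by time $D$. The {\em welfare} is the number of jobs that finish by then.

{\bf Schedulers.} The scheduler runs one job at a time, and may stop and resume jobs at no cost. Its decisions may depend on the reports of the players, on its own coin tosses, and on the completions that it has seen so far. It need not treat players symmetrically.

{\bf Incentives.} A strategy maps the private input of a player to a report. As in~\cite{FT11}, we apply the revelation principle: the scheduler can play the equilibrium strategies on behalf of the players, so we may assume that in equilibrium they report their private inputs.\footnote{The strategy of a player does not depend on the private inputs of others. If it could, no impossibility theorem would hold for the best equilibrium: by a folklore construction, the scheduler could ask each of $n \ge 3$ players for the whole collection and follow the majority.}

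\begin{definition}
A scheduler is {\em strategic} if honest reporting is a Nash equilibrium for every collection. That is, as long as the others are honest, no player can increase his payoff by a false report.
\end{definition}

In particular, schedulers with dominant strategies are covered.

\subsection{Main result}

\begin{definition}[\cite{FT11}]
A job is {\em near deterministic} if its length takes at most two values, the larger being at most twice the smaller.
\end{definition}

The following is Theorem~2 of~\cite{FT11}, with explicit constants.

\begin{thm}
\label{thm:main}
For every $n \ge 2^{16}$ there is a deadline $D$ with the following property. For every strategic scheduler, including those that use randomization and preemption, there is a collection of $n$ near deterministic jobs in which $2^{\lfloor \sqrt{\log n} \rfloor - 2}$ jobs can be completed with certainty, while the expected welfare of the scheduler is at most~4.
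\end{thm}

The proof is in Section~\ref{sec:proof}. It uses nothing beyond linearity of expectation and Chebyshev's inequality.

The appendix has two complements, on which the proof does not depend. The first shows that a change of parameters improves the exponent from $\sqrt{\log n}$ to $\sqrt{2\log n}$. The second records a short derivation of the positive counterpart of Theorem~\ref{thm:main} in~\cite{FT11}, the existence of a $1/2$-fair scheduler.

\subsection{Related work}

The closest work is~\cite{FT11}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. We take three ingredients from it: jobs of length $2^i$ or $2^{i+1}$ where the smaller value has probability $1/D$, populations that grow by a factor of $2D$ from one kind of job to the next, and the lie in which a player poses as the preceding kind. In~\cite{FT11} the size of every group is fixed, so a lie turns one collection into another. The proof there assigns a threshold to every group, and shows that if one group is served above its threshold, then the next group is served above its threshold in a modified collection. Iterating through a sequence of collections gives a contradiction at the last group.

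Our contribution is to draw the private inputs independently, and to bound the welfare in terms of itself. With independent inputs a player faces the same environment whatever his own input is, so all incentive constraints refer to one probability space and can be added up. This removes the sequence of collections, the thresholds and the iteration. It also removes the need to assume that players in the same group are treated alike.

Deriving a hard instance from a random one is the easy direction of Yao's principle~\cite{Yao}, which Mu'alem and Schapira~\cite{MS} applied to truthful mechanisms. The observation that the decision to try a job is independent of its unseen length is standard in work on stochastic knapsack~\cite{DGV}.

The problem belongs to approximate mechanism design without money~\cite{PT}. Scheduling with uncertain running times has also been studied when payments are allowed~\cite{CV,BLL}. The fairness guarantees of~\cite{FT11} were developed further in~\cite{FT14}.

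\section{Proof -- near deterministic jobs}
\label{sec:proof}

Every job in the construction is either {\em short}, which is rare, or {\em long}. Few short jobs finish, because the scheduler cannot tell which jobs to try. Incentives will imply that long jobs account for at most half the welfare.

\bigskip

\begin{proof} {\bf [Of Theorem~\ref{thm:main}.]}
Let $d = \lfloor \sqrt{\log n} \rfloor - 1 \ge 3$ and $D = 2^d$, so that $n \ge (2D)^{d+1}$. For $0 \le i \le d$, a job of {\em level} $i$ is short (of length $2^i$) with probability $1/D$, and long (of length $2^{i+1}$) otherwise. Give the players independent random levels, where level $i$ has probability $\pi_i$ proportional to $(2D)^i$. Let $W$ be the expected welfare under honest reports, taken over the levels, the lengths and the coins of the scheduler.

\medskip

{\bf Short jobs contribute at most 1 to $W$.}
Call a job of level $i$ {\em tested} if it gets at least $2^i$ units of time. Fix the levels, the coins, and the lengths of all other jobs. Until the job has had $2^i$ units, the execution is the same whether it is short or long. Hence being tested is independent of being short. At most $D$ jobs are tested, and a short job finishes only if it is tested. So the expected number of short jobs that finish is at most $D \cdot (1/D) = 1$.

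\medskip

{\bf Long jobs contribute at most $W/2$ to $W$.}
Fix a player, and let the others be honest. As levels are independent, their inputs have the same distribution whatever his level is. Let $x_i$ be the probability that his job finishes if his level is $i$ and he is honest. Let $y_i$ be the probability that it finishes if he reports level $i$ and its length is $2^{i+1}$.

We have $y_d = 0$, because $2^{d+1} > D$. For $i < d$, a player of level $i+1$ can report level $i$. With probability $1/D$ his job has length $2^{i+1}$, and then it finishes with probability $y_i$. This lie is not profitable, so $x_{i+1} \ge y_i/D$. Since $\pi_{i+1} = 2D\pi_i$, under honest reports
\begin{equation}
\label{eq:half}
\Pr[\mbox{his job is long and finishes}]
\le \sum_{i<d} \pi_i y_i
\le \frac{1}{2} \sum_{i<d} \pi_{i+1} x_{i+1}
\le \frac{1}{2} \Pr[\mbox{his job finishes}].
\end{equation}
Summing over the players proves the claim. Thus $W \le 1 + W/2$, that is, $W \le 2$.

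\medskip

{\bf Choosing the collection.}
The $\pi_i$ at least double at each step, so $\pi_d \ge 1/2$ and $\pi_0 \ge (2D)^{-d}/2$. The number $N$ of jobs of level~0 is therefore binomial with mean $\mu = n\pi_0 \ge D \ge 8$ and variance at most $\mu$. By Chebyshev's inequality, $\Pr[N < D/2] \le 4/\mu \le 1/2$. Hence the expected welfare conditioned on $N \ge D/2$ is at most $2W \le 4$, and some fixed choice of levels has $N \ge D/2$ and expected welfare at most~4. Jobs of level~0 have length at most~2, so in this collection $D/2 = 2^{\lfloor \sqrt{\log n} \rfloor - 2}$ jobs can be completed with certainty.
\end{proof}

{\bf Remark.} Incentives were used only on average over the levels of the other players. So the conclusion holds for every Bayes--Nash equilibrium under this prior, even if the scheduler is designed with the prior in mind.

\appendix

\section{Some additional proofs}

\subsection{A larger exponent}

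The construction in~\cite{FT11} has an optimum of roughly $2^{\sqrt{\log n}}$. Testing a job of high level takes a long time, so we can afford to make such jobs short more often. Fewer players are then needed.

\begin{proposition}
Theorem~\ref{thm:main} holds with $2^{\sqrt{2\log n} - 4}$ in place of $2^{\lfloor \sqrt{\log n} \rfloor - 2}$.
\end{proposition}

\begin{proof}
Let $d$ be the largest integer with $2^{(d+1)(d+2)/2} \le n$, and let $D = 2^d$. Then $d \ge 3$ and $d > \sqrt{2\log n} - 3$. Let a job of level $i$ be short with probability $\epsilon_i = 2^i/D$, and define the prior by $\epsilon_{i+1}\pi_{i+1} = 2\pi_i$. We check the three steps of Section~\ref{sec:proof}.

Given the levels, being tested is still independent of being short. The tested jobs use at most $D$ units of time in total, so their values of $\epsilon_i$ sum to at most~1. Hence short jobs contribute at most~1.

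The incentive constraint becomes $x_{i+1} \ge \epsilon_{i+1} y_i$. This gives $\pi_i y_i \le \pi_{i+1}x_{i+1}/2$, so~(\ref{eq:half}) still holds.

Finally, $\pi_{i+1}/\pi_i = 2^{d-i} \ge 2$ for $i<d$. Hence $\pi_d \ge 1/2$ and $\pi_0 \ge 2^{-d(d+1)/2}/2$, which gives $n\pi_0 \ge D$. As before, there is a collection with expected welfare at most~4 in which $D/2 > 2^{\sqrt{2\log n}-4}$ jobs can be completed.
\end{proof}

\subsection{The fair-share scheduler}

Let $f_j(t)$ be the probability that the job of player $j$ has length at most $t$. His {\em fair share}~\cite{FT11} is the maximum of $f_j(t) \cdot D/(nt)$ over $D/n \le t \le D$. The next statement is Theorem~6 of~\cite{FT11}. The lottery offered to the players below is theirs. We implement it by the standard rounding of a fractional knapsack solution, in the manner of~\cite{LS,DG}, and claim no novelty for this. A related guarantee with the optimal ratio $n/(2n-1)$ appears in~\cite{FT14}.

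\begin{proposition}
Some scheduler fixes all time intervals in advance, makes honesty a dominant strategy, and gives every honest player a payoff of half his fair share.
\end{proposition}

\begin{proof}
Let $t_j$ attain the above maximum for the report of player $j$, and let $p_j = D/(nt_j)$. The vector $p$ lies in the polytope $\{z \in [0,1]^n : \sum_j t_j z_j \le D\}$, so there is a random vertex $z$ with expectation $p$. Only one constraint is not a bound on a coordinate, so a vertex has at most one fractional coordinate. Draw $z$ and toss a fair coin. On heads, give $t_j$ units to every job with $z_j = 1$. On tails, give $t_j$ units with probability $z_j$ to the job with fractional $z_j$, if there is one. Both schedules meet the deadline.

Job $j$ gets $t_j$ units with probability $p_j/2$, and otherwise gets nothing. So whatever the others report, its payoff is $f_j(t_j) \cdot D/(2nt_j)$, where $f_j$ is the true distribution. This is at most half the fair share, with equality for the honest report.
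\end{proof}

\end{document}
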